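\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\ci}{{\rm i}}
\newcommand{\rme}{{\rm e}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\vep}{\varepsilon}
\newcommand{\cf}{\mathbf 1}
\newcommand{\uo}{\underline{\omega}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\Ctot}{\mathcal C}
\newcommand{\Cdiss}{\mathcal C_{\rm diss}}
\newcommand{\Heff}{H_{\rm eff}}
\newcommand{\Lf}{L^2_{\rm ferm}}
\newcommand{\tW}{\tilde W}

\title{Sharp conditions for global well-posedness of the spatially homogeneous
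Hubbard-Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hubbard-Boltzmann equation is the kinetic equation of weakly interacting
spin-$\frac12$ fermions on $\Z^d$. Its global well-posedness has been known
under two dispersivity assumptions, which hold for nearest neighbor hopping if
$d\ge3$ and exclude every smooth dispersion relation if $d\le2$. We replace
them by sharp conditions on the collision frequency $\sigma$. The collision
operator, including its principal value part, is defined on all fermionic
states if and only if the total collision rate $\int\sigma$ is finite, and then
every such state has a global solution. The solution is unique and stable if
$\int_1^\infty \rmd r/\norm{\sigma}_{L^r}=\infty$. This condition is optimal:
any growth bound on the norms $\norm{\sigma}_{L^r}$ which makes the integral
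converge is met by a continuous dispersion relation for which uniqueness fails.
As a consequence, the nearest neighbor equation is globally well-posed
precisely for $d\ge2$. Well-posedness also holds for the triangular lattice,
for the $t$-$t'$ model, and for generic finite range hopping in every dimension
$d\ge2$.
\end{abstract}

\section{Introduction}

Boltzmann equations for weakly interacting quantum particles go back to
Nordheim \cite{Nord} and Peierls \cite{Pei}. For spinless fermions in the
continuum, the Cauchy problem was treated by Dolbeault \cite{Dol} and Lions
\cite{Lions}. The kinetic equation of the Hubbard model, derived formally in
\cite{FLMS} and studied for the chain in \cite{FMS}, has a richer structure.
Its unknown is a Hermitian $2\times2$ matrix $W(t,k)$, $k\in\T^d=\R^d/\Z^d$,
subject to the Fermi constraint $0\le W\le1$, and besides colliding, the
particles rotate each other's spins.

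For spatially homogeneous states the equation is
\begin{equation}\label{eq:HB}
 \partial_tW=\Ctot[W],\qquad \Ctot[W]:=\Cdiss[W]-\ci[\Heff[W],W].
\end{equation}
Let $\omega:\T^d\to\R$ be the dispersion relation. We always put
$k_4=k_1+k_2-k_3$, and abbreviate $W_j=W(k_j)$, $\omega_j=\omega(k_j)$,
$\tW=1-W$, $J[M]=1\tr M-M$ and $\uo=\omega_1+\omega_2-\omega_3-\omega_4$. With
\begin{equation}\label{eq:XY}
 Y:=W_3J[\tW_2W_4],\qquad X:=Y+\tW_3J[W_2\tW_4],\qquad \mathcal A:=Y-W_1X,
\end{equation}
the two terms are given formally by
\begin{align}
 \Cdiss[W](k_1)&=\pi\int\rmd k_2\rmd k_3\,\delta(\uo)\,(\mathcal A+\mathcal A^*),
 \label{eq:Cdiss}\\
 \Heff[W](k_1)&=-\frac12\,{\rm p.v.}\!\int\rmd k_2\rmd k_3\,\frac1{\uo}\,(X+X^*).
 \label{eq:Heff}
\end{align}

Lukkarinen, Mei and Spohn \cite{LMS} proved that (\ref{eq:HB}) is globally
well-posed for continuous even $\omega$ under two further conditions. Their
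condition (DR2) is $\int\rmd s\,\norm{p_s}_{\ell^3}^3<\infty$, where
\begin{equation}
 p_s(x):=\int_{\T^d}\rmd k\,\rme^{\ci2\pi x\cdot k-\ci s\omega(k)},\qquad x\in\Z^d,
\end{equation}
is the free propagator. Their condition (DR3), which controls the principal
value, requires an oscillatory integral over $(\T^d)^6$ to be integrable in
four time variables. They verified both for nearest neighbor hopping in
$d\ge3$. As far as we know, this has remained the best result on
(\ref{eq:HB}); see the review \cite{Luk}. The recent work \cite{LPV} on scalar
kinetic equations on finite lattices also assumes $d\ge3$. The restriction is
built into the hypotheses, since (DR2) fails for every Lipschitz $\omega$ if
$d\le2$ (Lemma \ref{th:lower}). In particular, the planar Hubbard model is not
covered.

We show here that existence and uniqueness are governed by the \emph{collision
frequency}
\begin{equation}\label{eq:sigma}
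 \sigma(k_1)=\int\rmd k_2\rmd k_3\,\delta(\uo),
\end{equation}
and that the principal value needs no assumption of its own. Integrability of
$\sigma$ is necessary and sufficient for the equation to be defined on all
states, and it gives global existence. Uniqueness holds if the $L^r$-norms of
$\sigma$ satisfy an Osgood condition, and no weaker bound on these norms is
sufficient. Condition (DR2) makes $\sigma$ bounded, so even in the setting of
\cite{LMS} we find that (DR3) can be dropped.

The main estimate rests on positivity. If $u[f]$ denotes the free evolution of
$f$, then the squared space-time $L^2$-norm of $u[f]u[g]$ is an integral
against the positive collision measure, and is therefore at most
$2\pi\norm{g}_\infty^2\int\sigma|f|^2$. The $\delta$-function and the principal
value differ only by a factor of modulus one in the time integral, so this one
bound controls both. The correspondence between resonant integrals and
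Strichartz norms is familiar from the continuum, see for instance Faou, Germain
and Hani \cite{FGH}. From \cite{LMS} we take the splitting into gain and loss
terms, the matrix inequality (\ref{eq:MI}), and the use of an $L^2$-estimate to
eliminate the commutator. Weak compactness is a standard route to existence
for fermions \cite{Lions}, and the Osgood argument is that of Yudovich
\cite{Yud} for the Euler equation.

Other Boltzmann equations are known to have non-unique solutions, for instance
homogeneous solutions with increasing energy \cite{Wen} and renormalized
solutions of the inhomogeneous hard sphere equation \cite{OAI}. The solutions
constructed here are bounded, homogeneous, and conserve energy and spin. They
leave an unstable stationary state through a chain reaction which traverses
infinitely many scales in finite time.

The results are stated in Sec.~\ref{sec:main}. We construct the collision
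operator in Sec.~\ref{sec:coll}, solve a regularized equation in
Sec.~\ref{sec:reg}, and prove well-posedness in Sec.~\ref{sec:proof}. The
counterexample is given in Sec.~\ref{sec:non}. Appendix \ref{sec:app} checks
the assumptions for specific dispersion relations.

\section{Main results}\label{sec:main}

Throughout, $d\ge1$ and $\omega$ is a bounded Borel function. Matrices carry
the Hilbert-Schmidt norm, $\T^d$ has measure one, and $\norm{\cdot}_r$ is the
$L^r$-norm. The state space is
\[
 \Lf:=\{W\in L^2(\T^d,\mathbb C^{2\times2}) : 0\le W(k)\le1\text{ for a.e.\ }k\}.
\]
We call a state \emph{scalar} if $W=f\,1$ for a real function $f$. For
$\vep>0$ we define $\Cdiss^\vep$, $\Heff^\vep$, $\Ctot^\vep$ and $\sigma_\vep$
by replacing $\pi\delta(y)$ and ${\rm p.v.}\,1/y$ in
(\ref{eq:Cdiss})--(\ref{eq:sigma}) with
\[
 \varphi_0^\vep(y):=\frac{\vep}{y^2+\vep^2},\qquad
 \varphi_1^\vep(y):=\frac{y}{y^2+\vep^2},
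\]
respectively. We also write $\delta_\vep:=\varphi_0^\vep/\pi$.

\begin{assumption}[Dispersion relation]
We consider the following two conditions.
\begin{itemize}
\item[{\rm(A1)}] (finite collision rate)
$\norm{p}_4^4:=\int_\R\rmd s\sum_{x\in\Z^d}|p_s(x)|^4<\infty$.
\item[{\rm(A2)}] (Osgood condition) The limit $\sigma=\lim_{\vep\to0^+}\sigma_\vep$,
which exists under {\rm(A1)}, satisfies
\[
 \int_1^\infty\frac{\rmd r}{\norm{\sigma}_r}=\infty .
\]
\end{itemize}
\end{assumption}

The first theorem identifies the dispersion relations for which the equation
has a meaning on all of $\Lf$.

\begin{theorem}\label{th:def}
If {\rm(A1)} holds and $W\in\Lf$, then $\sigma_\vep$, $\Cdiss^\vep[W]$ and
$\Heff^\vep[W]$ converge in $L^1$ as $\vep\to0^+$. We denote the limits by
$\sigma$, $\Cdiss[W]$ and $\Heff[W]$. One has
$2\pi\norm{\sigma}_1=\norm{p}_4^4$. If $\sigma$ is bounded, the last two limits
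also exist in $L^2$.

If {\rm(A1)} fails, there is a continuous scalar $W\in\Lf$ with
$\sup_{0<\vep\le1}\norm{\Ctot^\vep[W]}_1=\infty$.
\end{theorem}

Under the hypotheses of \cite{LMS}, these limits are the operators defined
there. By a \emph{solution} we mean a map $t\mapsto W_t\in\Lf$, $t\ge0$, which
is continuously differentiable in $L^1$ and satisfies (\ref{eq:HB}).

\begin{theorem}\label{th:main}
Suppose {\rm(A1)} holds. Then every $W_0\in\Lf$ is the initial value of a
solution, which can be chosen scalar if $W_0$ is scalar. Every solution
conserves the total spin $\int\rmd k\,W_t$ and the energy
$\int\rmd k\,\omega\tr W_t$.

If also {\rm(A2)} holds, the solution is unique, and it depends
$L^2$-continuously on $W_0$, uniformly on bounded time intervals. More
precisely, for two solutions set $R_t:=1+\log(2/\norm{W_t-W'_t}_2^2)\in[1,\infty]$,
and let $\Theta(R):=\int_1^R\rmd r/\norm{\sigma}_r$. Then, with an absolute
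constant $C$,
\begin{equation}\label{eq:stab}
 \Theta(R_t)\ge\Theta(R_0)-Ct .
\end{equation}
If $\sigma$ is bounded, the solution is continuously differentiable in $L^2$,
and
\begin{equation}\label{eq:lip}
 \norm{W_t-W'_t}_2\le\rme^{C\norm{\sigma}_\infty t}\norm{W_0-W'_0}_2 .
\end{equation}
\end{theorem}

Condition (DR2) implies (A1) and $\sigma\in L^\infty$, by (\ref{eq:HY}) below.
Thus Theorem \ref{th:main} contains the well-posedness theorem of \cite{LMS}.
In the intermediate case $\norm{\sigma}_r\le Cr$, the bound (\ref{eq:stab})
gives H\"older continuous dependence on the initial data. The third theorem
shows that (A2) cannot be relaxed.

\begin{theorem}\label{th:non}
Let $d\ge5$, and let $\Lambda:[1,\infty)\to(0,\infty)$ be nondecreasing with
$\int_1^\infty\rmd r/\Lambda(r)<\infty$. There is a continuous even $\omega$
which satisfies {\rm(A1)} and $\norm{\sigma}_r\le\Lambda(r)$ for all $r\ge1$,
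and which has the following property. For some Borel set $A\subset\T^d$, the
state $W_0=\cf_A\,1$ is stationary, and it is also the initial value of a
solution with $W_t\ne W_0$ for all $t>0$.
\end{theorem}

For example, the bound $\norm{\sigma}_r\le r\log(\rme+r)$ guarantees
uniqueness, while the bound $\norm{\sigma}_r\le r\log^2(\rme+r)$ does not. We
do not claim that (A2) is necessary for each individual $\omega$, and we do not
know whether uniqueness can fail for an analytic $\omega$ satisfying (A1).

For the applications, let $d\ge2$ and call $\omega$ \emph{nondegenerate} if it
is real analytic and, for each $k_0\in\T^d$, there are linear coordinates in
which
\begin{equation}\label{eq:minor}
 M:=\partial_1^2\omega\,\partial_2^2\omega-(\partial_1\partial_2\omega)^2
\end{equation}
and $\nabla M$ do not both vanish at $k_0$.

\begin{theorem}\label{th:ex}
\begin{enumerate}
\item For $\omega(k)=-\sum_{\nu=1}^d\cos(2\pi k^\nu)$ and $d\ge2$, {\rm(A1)}
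holds and $\sigma$ is bounded. For $d=1$, {\rm(A1)} fails for every Lipschitz
$\omega$.
\item If $\omega$ is nondegenerate, then {\rm(A1)} holds and
$\norm{\sigma}_r\le Cr$, so {\rm(A2)} holds.
\item With $(a,b)=2\pi k$, the triangular lattice dispersion relation
$-\cos a-\cos b-\cos(a+b)$ and the $t$-$t'$ dispersion relations
$-\cos a-\cos b+\tau\cos a\cos b$, $0<|\tau|<1$, are nondegenerate. For every
$d\ge2$ and $N\ge4$, so is an open set of full measure in the space of real
even trigonometric polynomials of degree at most $N$ in each variable.
\end{enumerate}
\end{theorem}

\section{Basic properties of the collision operator}\label{sec:coll}

Let $\gamma$ be the Haar probability measure on
$\Gamma:=\{k\in(\T^d)^4:k_1+k_2=k_3+k_4\}$. Under $\gamma$, any three of the
$k_j$ are independent and uniformly distributed. The exchanges
$1\leftrightarrow2$, $3\leftrightarrow4$ and $(1,2)\leftrightarrow(3,4)$
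preserve $\gamma$ and $|\uo|$. Hence they preserve the positive measure
$\nu_\vep:=\delta_\vep(\uo)\gamma$, and all four marginals of $\nu_\vep$ equal
$\sigma_\vep(k)\rmd k$.

For $f\in L^\infty(\T^d)$ define
\[
 u[f](s,x):=\int\rmd k\,\rme^{\ci2\pi x\cdot k-\ci s\omega(k)}f(k),
 \qquad (s,x)\in\R\times\Z^d,
\]
so that $p=u[1]$. Norms of such functions are taken over $\R\times\Z^d$. Given
$f_1,\dots,f_4\in L^\infty$, set $U_j:=\overline{u[\bar f_j]}$ for $j=1,2$ and
$U_j:=u[f_j]$ for $j=3,4$. Parseval's identity gives
\begin{equation}\label{eq:pars}
 \int\rmd\gamma\,\rme^{\ci s\uo}\prod_{j=1}^4f_j(k_j)=\sum_x\prod_{j=1}^4U_j(s,x).
\end{equation}
The collision operator is built from the trilinear maps
\[
 T_a^\vep[f_2,f_3,f_4](k_1):=\int\rmd k_2\rmd k_3\,\varphi_a^\vep(\uo)
 f_2(k_2)f_3(k_3)f_4(k_4),\qquad a=0,1 .
\]
We have $\varphi_a^\vep(y)=\int\rmd s\,\chi_a(s)\rme^{-\vep|s|+\ci sy}$ with
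$\chi_0=\frac12$ and $\chi_1(s)=\frac1{2\ci}\sign s$. Therefore
\begin{equation}\label{eq:rep}
 \int\rmd k\,f_1\,T_a^\vep[f_2,f_3,f_4]
 =\int\rmd s\,\chi_a(s)\rme^{-\vep|s|}\sum_xU_1U_2U_3U_4 .
\end{equation}
Taking $a=0$ and $f_j=1$, we find without any assumption that
\begin{equation}\label{eq:mass}
 2\pi\norm{\sigma_\vep}_1=2\pi\nu_\vep(\Gamma)\uparrow\norm{p}_4^4
 \qquad\text{as }\vep\downarrow0 .
\end{equation}

\begin{lemma}\label{th:str}
Assume {\rm(A1)}, and let $f,g,f_j\in L^\infty$. Then
$\norm{u[f]}_4\le\norm{p}_4\norm{f}_\infty$. As $\vep\to0^+$,
$T_a^\vep[f_2,f_3,f_4]$ converges in $L^1$ to a limit $T_a^0[f_2,f_3,f_4]$, for
which (\ref{eq:rep}) holds with $\vep=0$. In particular,
$\sigma_\vep\to\sigma$ in $L^1$. With $\norm{f}_\sigma^2:=\int\rmd k\,\sigma|f|^2$,
we have
\begin{equation}\label{eq:bil}
 \norm{u[f]u[g]}_2^2\le2\pi\norm{f}_\sigma^2\norm{g}_\infty^2 .
\end{equation}
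\end{lemma}

\begin{proof}
By (\ref{eq:rep}) and the Cauchy-Schwarz inequality for $\nu_\vep$,
\begin{equation}\label{eq:bileps}
 \int\rmd s\,\rme^{-\vep|s|}\sum_x|u[f]u[g]|^2
 =2\pi\int\rmd\nu_\vep\,\overline{f(k_1)g(k_2)}f(k_3)g(k_4)
 \le2\pi\norm{g}_\infty^2\int\rmd k\,\sigma_\vep|f|^2 .
\end{equation}
Taking $g=f$ and using (\ref{eq:mass}) proves the $L^4$-bound. The supremum of
(\ref{eq:rep}) over $\norm{f_1}_\infty\le1$ can then be estimated by H\"older's
inequality:
\[
 \norm{(T_a^\vep-T_a^{\vep'})[f_2,f_3,f_4]}_1\le\tfrac12\norm{p}_4
 \norm{(\rme^{-\vep|s|}-\rme^{-\vep'|s|})U_2U_3U_4}_{4/3}.
\]
The right hand side vanishes as $\vep,\vep'\to0$, by dominated convergence.
This gives $T_a^0$, and also $\sigma$, since
$\pi\sigma_\vep=T_0^\vep[1,1,1]$. Finally, let $\vep\to0$ in (\ref{eq:rep}) and
(\ref{eq:bileps}).
\end{proof}

\begin{proposition}\label{th:T}
Assume {\rm(A1)}, and let $f_j\in L^\infty$ and $a\in\{0,1\}$.
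\begin{enumerate}
\item If $\{i,j,l,m\}=\{1,2,3,4\}$ and $\vep\ge0$, then
\begin{equation}\label{eq:key}
 \Bigl|\int\rmd k\,f_1T_a^\vep[f_2,f_3,f_4]\Bigr|
 \le\pi\norm{f_i}_\sigma\norm{f_j}_\sigma\norm{f_l}_\infty\norm{f_m}_\infty .
\end{equation}
\item If $\sigma$ is bounded, then $T_a^\vep[f_2,f_3,f_4]\to T_a^0[f_2,f_3,f_4]$
in $L^2$.
\item Let $0\le\vep_n\to0$, and let $f_{j,n}$ be uniformly bounded and converge
weakly in $L^2$ to $f_j$. If one of the four sequences is constant in $n$, then
\[
 \int\rmd k\,f_{1,n}T_a^{\vep_n}[f_{2,n},f_{3,n},f_{4,n}]
 \to\int\rmd k\,f_1T_a^0[f_2,f_3,f_4].
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The modulus of (\ref{eq:rep}) is at most
$\frac12\norm{U_iU_l}_2\norm{U_jU_m}_2$, so (\ref{eq:key}) follows from
(\ref{eq:bil}). Similarly, the supremum over bounded $f_1$ with
$\norm{f_1}_2\le1$ gives
\[
 \norm{(T_a^\vep-T_a^0)[f_2,f_3,f_4]}_2\le C\norm{\sigma}_\infty^{1/2}
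 \norm{f_2}_\infty\norm{(1-\rme^{-\vep|s|})U_3U_4}_2\to0 .
\]
In item 3, the functions $U_{j,n}$ converge pointwise to $U_j$ and are bounded
in $L^\infty$ and in $L^4$. The part of (\ref{eq:rep}) with $|s|+|x|\le R$ thus
converges, by dominated convergence. If the $j$th sequence is constant, the
remaining part is at most $C\norm{\cf(|s|+|x|>R)U_j}_4$. This tends to zero as
$R\to\infty$, uniformly in $n$.
\end{proof}

The usual principal value cutoff $\cf(|y|\ge\vep)/y$ has the same limit
$T_1^0$, in the same norms. Indeed, (\ref{eq:pars}) belongs to
$L^1\cap L^\infty$ as a function of $s$. By Plancherel's theorem,
(\ref{eq:rep}) then holds for this cutoff with $\rme^{-\vep|s|}$ replaced by
$\frac2\pi\int_{\vep|s|}^\infty\rmd y\,\sin y/y$, which also converges
boundedly to one.

We now return to matrices. The following inequality is proved in
\cite[Lemma 4.4]{LMS}: if $M_1,M_2,M_3\ge0$, then
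\begin{equation}\label{eq:MI}
 M_1J[M_2M_3]+M_3J[M_2M_1]\ge0 .
\end{equation}
Hence, for $W\in\Lf$, the symmetrizations of $Y$ and $X$ under
$k_3\leftrightarrow k_4$ are nonnegative, and in particular Hermitian. As in
\cite{LMS}, we can therefore write
\begin{equation}\label{eq:GDH}
 \Ctot^\vep[W]=G-DW-WD-\ci[H,W],
\end{equation}
where $G,D\ge0$ and $H=\Heff^\vep[W]$ are given by
\[
 G=2\int\rmd k_2\rmd k_3\,\varphi_0^\vep(\uo)Y,\quad
 D=\int\rmd k_2\rmd k_3\,\varphi_0^\vep(\uo)X,\quad
 H=-\int\rmd k_2\rmd k_3\,\varphi_1^\vep(\uo)X .
\]
The entries of $G,D,H$ are finite sums of terms $T_a^\vep[f_2,f_3,f_4]$, with
each $f_j$ equal to $1$ or to an entry of $W$. The cubic terms of $X$ cancel,
so in $D$ and $H$ at least one of the $f_j$ equals $1$.

\begin{proof}[Proof of Theorem \ref{th:def}]
The first part follows from Lemma \ref{th:str}, Proposition \ref{th:T} and
(\ref{eq:mass}). For the second, note that for a scalar state the commutator
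vanishes and, with $f_j=f(k_j)$ and $\tilde f=1-f$,
\begin{equation}\label{eq:scalar}
 \Ctot^\vep[f\,1](k_1)=2\pi\int\rmd k_2\rmd k_3\,\delta_\vep(\uo)
 \bigl(\tilde f_1\tilde f_2f_3f_4-f_1f_2\tilde f_3\tilde f_4\bigr)\,1 .
\end{equation}
Suppose this is bounded in $L^1$, uniformly in $0<\vep\le1$, for each
continuous $f$ with $0\le f\le1$. For real continuous $h$ and
$f=\frac12+\lambda h$, it is a polynomial in $\lambda$ of degree at most three.
Its linear coefficient is $-\frac\pi2L_\vep h$, where
\[
 L_\vep h(k_1):=\int\rmd k_2\rmd k_3\,\delta_\vep(\uo)(h_1+h_2-h_3-h_4).
\]
This coefficient is a fixed linear combination of the values at four small
$\lambda$. By the uniform boundedness principle,
$\norm{L_\vep h}_1\le C\norm{h}_\infty$ for all complex continuous $h$ and all
$\vep\le1$. Fix $\vep$, take $h=\rme^{\ci2\pi x\cdot k}$, and let
$|x|\to\infty$. The Riemann-Lebesgue lemma gives
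$\int\rmd k\,\bar hL_\vep h\to\nu_\vep(\Gamma)$. Thus $\nu_\vep(\Gamma)\le C$,
and (A1) follows from (\ref{eq:mass}).
\end{proof}

From now on $\Ctot^0:=\Ctot$ and $(V,W):=\int\rmd k\tr(V^*W)$.

\begin{corollary}\label{th:C}
Assume {\rm(A1)}. The following hold on $\Lf$, with absolute constants $C$.
\begin{enumerate}
\item $\norm{\Ctot^\vep[W]}_1\le C\norm{p}_4^4$ for all $\vep\ge0$.
\item $\Ctot$ is continuous from the $L^2$-topology into $L^1$, and into $L^2$
if $\sigma$ is bounded.
\item If $0\le\vep_n\to0$ and $W^n\to W$ weakly in $L^2$, then
$(\phi,\Ctot^{\vep_n}[W^n])\to(\phi,\Ctot[W])$ for every $\phi\in L^\infty$.
\item With $\Delta=W-W'$, we have
$|(\Delta,\Ctot[W]-\Ctot[W'])|\le C\int\rmd k\,\sigma\norm{\Delta(k)}^2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Item 1 follows from (\ref{eq:key}) with $\norm{f_1}_\infty\le1$. If $W^n\to W$
in $L^2$, then $\norm{W^n-W}_\sigma\to0$ by dominated convergence. Telescoping
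and (\ref{eq:key}) with $i=1$ show that $G,D,H$ converge in $L^1$, and in $L^2$
if $\sigma$ is bounded. Multiplication by the uniformly bounded $W^n$, which
converge in measure, preserves this convergence. This proves item 2.

For item 3 we apply item 3 of Proposition \ref{th:T}. In $(\phi,G)$ the first
argument is an entry of $\bar\phi$, and is constant in $n$. In the other terms
it is an entry of $\bar\phi$ times an entry of $W^n$, but then one of the
remaining arguments is $1$.

For item 4, let primes refer to $W'$. Then $\Ctot[W]-\Ctot[W']$ equals
\[
 -\ci[H,\Delta]-(D\Delta+\Delta D)
 +\bigl\{G-G'-(D-D')W'-W'(D-D')-\ci[H-H',W']\bigr\}.
\]
The first term does not contribute, since $\tr(\Delta[H,\Delta])=0$ pointwise.
For the second we use $\norm{D(k)}\le C\sigma(k)$, which is the limit of the
obvious bound for $\vep>0$. After telescoping, each contribution of the braces
has an entry of $\Delta$ as a factor in the first argument and in one other
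argument. It is bounded by (\ref{eq:key}).
\end{proof}

\section{The regularized initial value problem}\label{sec:reg}

In this section both the $\delta$-function and the principal value are
regularized, and no assumption on $\omega$ is needed. To preserve the Fermi
constraint we use the tangency argument for invariant sets, cf.\ \cite{Bre}.

\begin{proposition}\label{th:reg}
Let $\vep>0$ and $W_0\in\Lf$. The equation $\partial_tW=\Ctot^\vep[W]$ has a
solution in $C^1([0,\infty),L^\infty)$ with initial value $W_0$ and values in
$\Lf$. It is scalar if $W_0$ is.
\end{proposition}

\begin{proof}
The map $\Ctot^\vep$ is a continuous polynomial on the Banach space of bounded
Hermitian functions, and it preserves the subspace of scalar functions. Hence
there is a local solution, which is scalar if $W_0$ is. It is global if it stays
in the bounded set $\Lf$.

Let $V\in\Lf$ and $B:=D+\ci H$, evaluated at $V$. For $h>0$, (\ref{eq:GDH})
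gives
\[
 V+h\Ctot^\vep[V]=(1-hB)V(1-hB)^*+hG-h^2BVB^*\ge-C_\vep h^2 .
\]
The definitions imply $\Ctot^\vep[\tilde V]=-\Ctot^\vep[V]$, so the same bound
for $\tilde V$ yields $V+h\Ctot^\vep[V]\le1+C_\vep h^2$. Thus
$V+h\Ctot^\vep[V]$ lies within $L^\infty$-distance $O(h^2)$ of $\Lf$, uniformly
in $V$. Let $\varrho(t)$ be the $L^\infty$-distance from $W_t$ to $\Lf$, and
choose $V\in\Lf$ with $\norm{W_t-V}_\infty\le\varrho(t)+h^2$. If $L$ is a local
Lipschitz constant of $\Ctot^\vep$, we obtain
$\varrho(t+h)\le(1+Lh)\varrho(t)+o(h)$. Since $\varrho$ is continuous and
$\varrho(0)=0$, it vanishes identically.
\end{proof}

\begin{lemma}\label{th:cons}
For $W\in\Lf$ we have $\int\rmd k\,\Ctot^\vep[W]=0$ for all $\vep>0$, and
$\int\rmd k\,\omega\tr\Ctot^\vep[W]\to0$ as $\vep\to0^+$.
\end{lemma}

\begin{proof}
Set $z:=\varphi_0^\vep(\uo)+\ci\varphi_1^\vep(\uo)$. Then (\ref{eq:GDH}) can be
written as
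$\Ctot^\vep[W]=\int\rmd k_2\rmd k_3\,(z\mathcal A+\bar z\mathcal A^*)$. Here
$\mathcal A=P-Q$ with
\[
 P=\tW_1W_3\tr(\tW_2W_4)-\tW_1W_3\tW_2W_4,\qquad
 Q^*=\tW_3W_1\tr(\tW_4W_2)-\tW_4W_2\tW_3W_1 .
\]
Relabel $(1,2,3,4)$ as $(3,4,1,2)$ in the first term of $Q^*$, and as
$(4,3,2,1)$ in the second. Both relabellings turn $\bar z$ into $z$, so
$\int\rmd\gamma\,\bar zQ^*=\int\rmd\gamma\,zP$. This identity and its adjoint
prove the first claim.

The function $\tr(\mathcal A+\mathcal A^*)$ changes sign under
$(1,2)\leftrightarrow(3,4)$, and it is invariant under the simultaneous
exchange $1\leftrightarrow2$, $3\leftrightarrow4$. Therefore
\[
 \int\rmd k\,\omega\tr\Ctot^\vep[W]
 =\frac14\int\rmd\gamma\,\uo\,\varphi_0^\vep(\uo)\tr(\mathcal A+\mathcal A^*).
\]
This tends to zero, because $y\varphi_0^\vep(y)\to0$ boundedly for all $y\in\R$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

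We assume (A1) in this section. The following lemma will also be needed in
Sec.~\ref{sec:non}.

\begin{lemma}\label{th:comp}
Let $0\le\vep_n\to0$. Suppose $W^n$ solves $\partial_tW^n=\Ctot^{\vep_n}[W^n]$
in $\Lf$, and $W_0^n\to W_0$ in $L^2$. Then a subsequence converges weakly in
$L^2$, for every $t\ge0$, to a solution of (\ref{eq:HB}) with initial value
$W_0$.
\end{lemma}

\begin{proof}
By item 1 of Corollary \ref{th:C},
$\norm{W^n_t-W^n_{t'}}_2^2\le\sqrt2\norm{W^n_t-W^n_{t'}}_1\le C|t-t'|$. The set
$\Lf$ is weakly compact, so the Arzel\`a-Ascoli theorem gives a subsequence
with weak limits $W_t\in\Lf$ for all $t$, and $t\mapsto W_t$ is
$L^2$-continuous. Items 1 and 3 of the corollary and dominated convergence
yield
\[
 (\phi,W_t-W_0)=\int_0^t\rmd t'\,(\phi,\Ctot[W_{t'}]),\qquad\phi\in L^\infty .
\]
By item 2, $t\mapsto\Ctot[W_t]$ is continuous in $L^1$. Hence $W$ is a solution.
\end{proof}

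Existence follows by applying the lemma to the solutions of Proposition
\ref{th:reg}. Weak limits of scalar states are scalar. The conservation laws
hold for every solution, by Lemma \ref{th:cons} and the $L^1$-convergence of
$\Ctot^\vep[W]$. If $\sigma$ is bounded, then $t\mapsto\Ctot[W_t]$ is continuous
in $L^2$, so $W$ is continuously differentiable in $L^2$.

Let $W,W'$ be two solutions and $\Delta=W-W'$. Set
$h_t(k):=\frac12\norm{\Delta_t(k)}^2\in[0,1]$ and $y(t):=\int\rmd k\,h_t$. Since
$\Delta$ is bounded and continuously differentiable in $L^1$, the function $y$
is continuously differentiable, with $y'=(\Delta,\partial_t\Delta)$. Item 4 of
Corollary \ref{th:C} and H\"older's inequality give
\begin{equation}\label{eq:osg}
 |y'|\le C\int\rmd k\,\sigma h_t\le C\norm{\sigma}_r\,y^{1-1/r},
 \qquad1\le r\le\infty .
\end{equation}
The case $r=\infty$ proves (\ref{eq:lip}).

Assume (A2). Since $\norm{\sigma}_r$ is nondecreasing in $r$, it is then finite
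for all $r<\infty$. Where $y>0$, choose $r=R_t=1+\log(1/y)$ in (\ref{eq:osg}).
Then $y^{-1/r}\le\rme$, and hence $|\partial_t\Theta(R_t)|\le\rme C$. As
$\Theta(\infty)=\infty$, the function $y$ vanishes either identically or
nowhere, and (\ref{eq:stab}) holds. This proves uniqueness and continuous
dependence. \qed

\section{Proof of Theorem \ref{th:non}}\label{sec:non}

We construct a stationary state $\cf_A$ in which a single \emph{defect}, that
is, a hole in $A$ or a particle outside $A$, can split into three defects in one
collision. Near six values of the first coordinate, the band flattens in a
sequence of shrinking plateaus with increasing collision frequencies. The
defects on each plateau multiply exponentially and seed the next larger one.

Write $k=(q,\kappa)\in\T\times\T^{d-1}$. In $\Z/13\Z$ consider
\[
 S_+:=\{1,3,9\},\qquad S_-:=-S_+,\qquad S:=S_+\cup S_- .
\]
Multiplication by $3$ permutes both $S_+$ and $S_-$. The six sums of unordered
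pairs from $S_+$ are $2,6,5,4,10,12$. They are distinct, and none of them lies
in $S_-+S_-$. Exactly three lie in $S_++S_-$, namely $j+j=3j+(-j)$ for
$j\in S_+$, and these representations are unique.

Let $\rho(q):=\dist(q,\frac1{13}S)$ and $b:=1/400$. Let $I_j$, $j\in S$, be the
open interval with center $j/13$ and radius $7b$ if $j=\pm1$, and radius $2b$
otherwise. Fix a continuous even $E:\T\to[0,30]$ which equals $30$ outside
$\bigcup_jI_j$, and vanishes where $\rho\le b$ and within distance $6b$ of
$\pm1/13$.

Let $K\ge48$ be a constant, to be fixed below depending only on $d$. For
$n\ge1$, let $a_n$ be the least positive integer with $\Lambda(a_n)\ge K^n$.
Define
\[
 L_0:=\log K,\qquad L_n:=2L_{n-1}+a_n,\qquad \ell_0:=1,\qquad \ell_n:=\rme^{-L_n}.
\]
Then $\ell_1\le b$ and $\ell_{n+1}\le\ell_n/K$. Since $a_n-1$ is the number of
positive integers $r$ with $\Lambda(r)<K^n$, we have
$\sum_nK^{-n}(a_n-1)\le2\sum_{r\ge1}1/\Lambda(r)<\infty$. It follows that
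\begin{equation}\label{eq:sumL}
 \sum_nK^{-n}L_n<\infty .
\end{equation}
Put $\ell'_n:=(1+1/K)\ell_n$ and $w_n:=\ell_n^2K^{-n}$. Let $w:[0,1]\to[0,1]$
be the continuous nondecreasing function which equals $w_n$ on
$[\ell'_{n+1},\ell_n]$, $n\ge0$, is linear between these intervals, and has
$w(0)=0$. Our dispersion relation is
\begin{equation}
 \omega(q,\kappa):=E(q)+w(\rho(q))\,v(\kappa),\qquad
 v(\kappa):=\frac1{d-1}\sum_{\nu=1}^{d-1}\cos(2\pi\kappa^\nu).
\end{equation}
It is continuous and even, and $|\omega-E|\le1$. The occupied set consists of
three Fermi seas,
\[
 A:=\bigcup_{j\in S_+}\{k:q\in I_j,\ \omega(k)<\mu_j\},\qquad
 (\mu_1,\mu_3,\mu_9):=(2,5,11).
\]
A point with $\rho(q)\le b$ lies in $A$ exactly when $q\in I_j$ for some
$j\in S_+$.

For $n\ge1$ define the plateau $\Omega_n:=\{k:4\ell_{n+1}\le\rho(q)\le\ell_n\}$,
and let $\mathcal R_n\subset\Gamma$ be the set where $k_2,k_3,k_4\in\Omega_n$.
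Let $\mathcal B\subset\Gamma$ be the set where
$\cf_A(k_1)=\cf_A(k_3)=\cf_A(k_4)\ne\cf_A(k_2)$. For fixed $k_1$ and $\vep$,
write $\langle F\rangle:=\int\rmd k_2\rmd k_3\,\delta_\vep(\uo)F$.

\begin{lemma}\label{th:rates}
There are $c_1,C_1>0$, depending only on $d$, with the following properties.
\begin{enumerate}
\item If $n\ge0$ and $\dist(q_1,\frac1{13}\Z)\ge4\ell_{n+1}$, then
$\sigma_\vep(k_1)\le C_1K^n$.
\item If $k_1\in\Omega_n$, then $\langle\cf_{\mathcal R_n^c}\rangle\le C_1K^{n-1}$.
\item If $0\le g\le1$, then
$\langle\cf_{\mathcal R_n}\sum_{j=2}^4g(k_j)\rangle
\le C_1K^n(\ell_n^{-1}\int_{\Omega_n}g)^{1/2}$.
\item If $k_1\in\Omega_n\cup\Omega_{n+1}$ and $\vep\le c_1w_n$, then
$\langle\cf_{\mathcal B\cap\mathcal R_n}\rangle\ge c_1K^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\kappa_1$ and all $q_j$, and let $i,j\in\{2,3,4\}$ be distinct. We first
show that
\begin{equation}\label{eq:fiber}
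 \int\rmd\kappa_2\rmd\kappa_3\,\delta_\vep(\uo)\,|h(\kappa_i)|
 \le\frac{C\norm{h}_2}{w(\rho(q_j))}.
\end{equation}
With $\rme^{\ci s\uo}$ in place of $\delta_\vep(\uo)$, the integral is, up to a
phase, a Fourier series in $\kappa_1$. Its coefficients are products of three
sequences, one for each of $\kappa_2,\kappa_3,\kappa_4$. By van der Corput's
lemma in each coordinate, the sequence belonging to $\kappa_j$ is bounded by
$C(1+|s|w(\rho(q_j)))^{-(d-1)/3}$. The other two have $\ell^2$-norms
$\norm{h}_2$ and $1$. Since $d\ge5$, integration over $s$ gives
(\ref{eq:fiber}).

Let $R:=\max_{j\ge2}\rho(q_j)$. By (\ref{eq:fiber}), the $\kappa$-integral of
$\delta_\vep(\uo)$ is at most $C/w(R)$. In items 1 and 2, momentum conservation
gives $R\ge\frac43\ell_{n+1}>\ell'_{n+1}$. The set of $(q_2,q_3)$ with
$\ell'_{m+1}<R\le\ell_m$, $0\le m\le n$, has measure at most $C\ell_m^2$, and
contributes at most $CK^m$. The set with $\ell_m<R\le\ell'_m$, $1\le m\le n$,
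has measure at most $C\ell_m^2/K$, and contributes at most $CK^{m-1}$. Summing
proves item 1. If $R\le\ell_n$ and the quadruple is not in $\mathcal R_n$, then
$\rho(q_j)<4\ell_{n+1}$ for some $j\ge2$. This set has measure at most
$C\ell_n^2/K$, so the term $m=n$ improves to $CK^{n-1}$, proving item 2.

For item 3, use (\ref{eq:fiber}) with $h=g(q_i,\cdot)$. One $q$-integral gives
$C\ell_n$. The integral over $q_i$ gives $C(\ell_n\int_{\Omega_n}g)^{1/2}$, by
the Cauchy-Schwarz inequality and $g^2\le g$.

For item 4, write $q_1=3j/13+\xi_1$ with $j\in S$ and $|\xi_1|\le\ell_n$.
Restrict the integral to $q_2=-j/13+\xi_2$, $q_3=j/13+\xi_3$ and
$q_4=j/13+\xi_4$, where $\xi_4=\xi_1+\xi_2-\xi_3$ and
$4\ell_{n+1}\le|\xi_i|\le\ell_n$ for $i=2,3,4$. These quadruples lie in
$\mathcal B\cap\mathcal R_n$, and the admissible $(\xi_2,\xi_3)$ have measure at
least $2\ell_n^2-48\ell_n\ell_{n+1}\ge\ell_n^2$. On this set $\uo=w_nF$, where
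\[
 F(\kappa_2,\kappa_3):=\theta v(\kappa_1)-\Psi,\qquad
 \Psi:=v(\kappa_3)+v(\kappa_1+\kappa_2-\kappa_3)-v(\kappa_2),
\]
and $\theta=w(\rho(q_1))/w_n\in[0,1]$. Since
$\delta_\vep(w_nF)\ge(2\pi\vep)^{-1}$ where $|F|\le\vep/w_n$, it suffices to
show that $|\{|F|\le\lambda\}|\ge c\lambda$ for small $\lambda$, uniformly in
$(\theta,\kappa_1)$.

The range of $\Psi$ is an interval. It contains $0$ in its interior, since
$\Psi$ is nonconstant with mean zero. It also contains $v(\kappa_1)$ in its
interior. Indeed, at $\kappa_3=\kappa_1$ we have $\Psi=v(\kappa_1)$, and
$\nabla_{\kappa_3}\Psi=\nabla v(\kappa_1)-\nabla v(\kappa_2)$ is nonzero for
suitable $\kappa_2$. Thus $F$ takes both signs. By compactness and the uniform
Lipschitz bound on $F$, there are two balls of a fixed small radius on which
$F>c$ and $F<-c$, respectively. Join them by a family of parallel segments of
bounded length. For $\lambda<c$, each segment meets $\{|F|\le\lambda\}$ in a
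length of at least $c'\lambda$, and Fubini's theorem gives the required bound.
\end{proof}

By item 1, $\norm{\sigma_\vep}_r\le C\sum_{n\ge0}K^n\ell_n^{1/r}$ for all
$\vep$. Let $m$ be the number of $n\ge1$ with $L_n\le r$. Then
$L_{m+i}\ge2^{i-1}r$ for $i\ge1$, so the sum is at most $C_KK^m$. If $m\ge1$,
then $K^m\le\Lambda(a_m)\le\Lambda(r)$, and if $m=0$, then
$K^m\le\Lambda(r)/\Lambda(1)$. By (\ref{eq:mass}), (A1) holds, and
$\norm{\sigma}_r\le C\Lambda(r)$. Multiplying $\omega$ by a constant divides
$\sigma$ by that constant and only rescales time, so the factor $C$ can be
removed at the end.

\begin{lemma}\label{th:stat}
$\Ctot[\cf_A\,1]=0$.
\end{lemma}

\begin{proof}
Let $Z\subset\Gamma$ be the set where $k_1,k_2\in A$ and $k_3,k_4\notin A$. We
claim that $\uo<0$ on $Z$. Let $q_1\in I_{j_1}$ and $q_2\in I_{j_2}$, so that
$\omega_1+\omega_2<\mu_{j_1}+\mu_{j_2}\le22$. If $q_3$ or $q_4$ lies outside
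$\bigcup_jI_j$, then $\omega_3+\omega_4\ge28$. Otherwise $q_3\in I_{j_3}$ and
$q_4\in I_{j_4}$, and $j_3+j_4=j_1+j_2$ because $28b<1/13$. There are two
possibilities.

If $\{j_3,j_4\}=\{j_1,j_2\}$, then $\omega_3+\omega_4\ge\mu_{j_1}+\mu_{j_2}$.
Otherwise $j_1=j_2=j$ and, up to order, $j_3=3j$ and $j_4=-j$. For $j=1,3$ we
then have $\omega_3+\omega_4\ge\mu_{3j}-1=2\mu_j$. For $j=9$, the point
$q_3=q_1+q_2-q_4$ lies within $6b$ of $1/13$. Then $\omega_3\le1$ and
$k_3\in A$, which is excluded. This proves the claim.

By (\ref{eq:pars}) and Lemma \ref{th:str}, the image of $\cf_Z\gamma$ under
$\uo$ has an integrable Fourier transform, and hence a bounded continuous
density. This density vanishes on $(0,\infty)$, and thus at $0$. Therefore
$\nu_\vep(Z)\to0$. By (\ref{eq:scalar}),
$\norm{\Ctot^\vep[\cf_A\,1]}_1\le C\nu_\vep(Z)$.
\end{proof}

We now fix $K\ge\max(48,4C_1/c_1)$ and set $\eta:=\min(1,(c_1/8C_1)^2)$.

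\begin{lemma}\label{th:grow}
Let $f_t\,1$ be a scalar solution. Set $g:=|f_t-\cf_A|$ and
$y_n(t):=\int_{\Omega_n}g$. For $n\ge1$,
\begin{equation}\label{eq:grow}
 y_n'\ge\pi c_1K^n(y_n+y_{n+1})\qquad\text{whenever }y_n\le\eta\ell_n .
\end{equation}
\end{lemma}

\begin{proof}
If $k_1\notin A$, set $\alpha_+:=\tilde f_1\tilde f_2f_3f_4$ and
$\alpha_-:=f_1f_2\tilde f_3\tilde f_4$. If $k_1\in A$, exchange the two
definitions. The function $y_n$ is affine in $f_t$, and (\ref{eq:scalar}) gives
\[
 y_n'=2\pi\lim_{\vep\to0^+}\int\rmd\nu_\vep\,\cf_{\Omega_n}(k_1)(\alpha_+-\alpha_-).
\]
Write $g_j=g(k_j)$, $\Sigma:=g_2+g_3+g_4$ and
$\beta:=g_1(1-g_2)(1-g_3)(1-g_4)\ge g_1(1-\Sigma)$. Everywhere
$\alpha_-\le g_1$. On $\mathcal B$ we have $\alpha_-=\beta$, and outside
$\mathcal B$ we have $\alpha_-\le g_1\Sigma$. For $k\in\mathcal B$,
\[
 \alpha_+(k_3,k_4,k_1,k_2)=\alpha_+(k_3,k_4,k_2,k_1)=\beta(k).
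\]
These two permutations preserve $\nu_\vep$ and map $\mathcal B$ onto disjoint
sets. With $\Omega:=\Omega_n\cup\Omega_{n+1}$, we conclude that
\begin{align*}
 \int\rmd\nu_\vep\,\cf_{\Omega_n}(k_1)\alpha_+
 &\ge2\int_{\mathcal B}\rmd\nu_\vep\,\cf_{\Omega_n}(k_3)\beta
 \ge2\int_\Omega\rmd k_1\langle\cf_{\mathcal B\cap\mathcal R_n}\beta\rangle,\\
 \int\rmd\nu_\vep\,\cf_{\Omega_n}(k_1)\alpha_-
 &\le\int_{\Omega_n}\rmd k_1\bigl(\langle\cf_{\mathcal B\cap\mathcal R_n}\beta\rangle
 +g_1\langle\cf_{\mathcal R_n}\Sigma\rangle+g_1\langle\cf_{\mathcal R_n^c}\rangle\bigr).
\end{align*}
The difference is at least
\[
 \int_\Omega\rmd k_1\,g_1\bigl(\langle\cf_{\mathcal B\cap\mathcal R_n}\rangle
 -2\langle\cf_{\mathcal R_n}\Sigma\rangle\bigr)
 -\int_{\Omega_n}\rmd k_1\,g_1\langle\cf_{\mathcal R_n^c}\rangle .
\]
For small $\vep$, Lemma \ref{th:rates} bounds this from below by
\[
 K^n(y_n+y_{n+1})\bigl(c_1-2C_1(y_n/\ell_n)^{1/2}-C_1/K\bigr).
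\]
The last factor is at least $c_1/2$ if $y_n\le\eta\ell_n$.
\end{proof}

We can now finish the proof. By (\ref{eq:grow}), once $y_n\ge\eta\ell_n$, this
inequality persists. Suppose $y_{n+1}\ge\eta\ell_{n+1}$ from some time on. As
long as $y_n\le\eta\ell_n$, the quantity $y_n+\eta\ell_{n+1}$ then grows at
exponential rate at least $\pi c_1K^n$. Thus $y_n$ reaches $\eta\ell_n$ within
a further time
\[
 \frac{\log(1+\ell_n/\ell_{n+1})}{\pi c_1K^n}\le\frac{L_{n+1}}{\pi c_1K^n}.
\]
Let $f^N$ be a scalar solution whose initial value is $\frac12$ on $\Omega_N$
and $\cf_A$ elsewhere. It exists by Theorem \ref{th:main}, and it has
$y_N(0)\ge\eta\ell_N$. By downward induction on $n\le N$,
\begin{equation}\label{eq:front}
 y_n(t)\ge\eta\ell_n\qquad\text{for }t\ge t_n:=\frac1{\pi c_1}\sum_{m\ge n}K^{-m}L_{m+1}.
\end{equation}
The initial values converge to $\cf_A$ as $N\to\infty$. By Lemma \ref{th:comp},
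a subsequence of $f^N$ converges weakly to a solution with initial value
$\cf_A$. Since $y_n$ is affine in $f$, this solution satisfies
(\ref{eq:front}) for all $n\ge1$. By (\ref{eq:sumL}), $t_n\to0$, so it differs
from $\cf_A$ at every $t>0$. Together with Lemma \ref{th:stat}, this proves the
theorem. \qed

\appendix
\section{Dispersion relations satisfying the assumptions}\label{sec:app}

The four results below prove Theorem \ref{th:ex}. We use van der Corput's lemma
in the following form \cite[Ch.~VIII, \S1]{Stein}: if $j\ge2$ and the real
phase $\phi$ satisfies $|\phi^{(j)}|\ge\lambda$ on an interval, then
$|\int\rme^{\ci\phi}a|\le C_j\lambda^{-1/j}(\norm{a}_\infty+\norm{a'}_1)$ for
the integral over that interval. By (\ref{eq:pars}),
\begin{equation}\label{eq:Is}
 \sigma_\vep(k_1)=\int\frac{\rmd s}{2\pi}\,\rme^{-\vep|s|}\mathcal I_s(k_1),\qquad
 \mathcal I_s(k_1):=\int\rmd k_2\rmd k_3\,\rme^{\ci s\uo},
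\end{equation}
and $\rme^{-\ci s\omega}\mathcal I_s$ is the Fourier series of $|p_s|^2p_s$. The
Hausdorff-Young inequality gives
\begin{equation}\label{eq:HY}
 \norm{\sigma_\vep}_r\le\int\frac{\rmd s}{2\pi}\,\norm{p_s}_{\ell^q}^3,\qquad
 q=\frac{3r}{r-1},\quad2\le r\le\infty .
\end{equation}
Any bound on $\norm{\sigma_\vep}_r$ which is uniform in $\vep$ implies (A1), by
(\ref{eq:mass}), and is inherited by $\sigma$.

\begin{lemma}\label{th:lower}
If $\omega$ is Lipschitz and $q\ge2$, then
$\norm{p_s}_{\ell^q}^q\ge c(1+|s|)^{-d(q/2-1)}$. In particular, {\rm(A1)} fails
if $d=1$, and {\rm(DR2)} fails if $d\le2$.
\end{lemma}

\begin{proof}
We have $\sum_x|p_s(x)|^2=1$ and $\sum_x|x|^2|p_s(x)|^2\le Cs^2$. Thus half of
the first sum comes from at most $C(1+|s|)^d$ sites. Apply H\"older's
inequality on these sites.
\end{proof}

\begin{proposition}
For nearest neighbor hopping, $|\mathcal I_s(k)|\le C(1+|s|)^{-3d/5}$. Hence
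$\sigma_\vep$ is uniformly bounded if $d\ge2$.
\end{proposition}

\begin{proof}
The integral $\mathcal I_s$ factorizes over the coordinates, so we may take
$d=1$ and $s\ge1$. Set $a=2\pi k_1$ and $2\pi(k_1+k_2)=\pi+2\theta$. The
$k_3$-integral is a Bessel function, and
\[
 |\mathcal I_s(k_1)|=\frac1\pi\Bigl|\int_{-\pi/2}^{\pi/2}\rmd\theta\,
 \rme^{\ci s\cos(2\theta-a)}J_0(2s\sin\theta)\Bigr| .
\]
Let $\theta_0:=s^{-1/5}$. Since $|J_0(y)|\le C|y|^{-1/2}$, the region
$|\theta|\le\theta_0$ contributes at most $C(\theta_0/s)^{1/2}=Cs^{-3/5}$.
Elsewhere we use
$J_0(y)=(2/\pi|y|)^{1/2}\cos(|y|-\pi/4)+O(|y|^{-3/2})$. The error contributes at
most $Cs^{-3/2}\theta_0^{-1/2}$. The main terms have phases $s\phi$, where
$\phi=\cos(2\theta-a)\pm2\sin\theta$, and
\[
 \phi''+\phi^{(4)}=12\cos(2\theta-a),\qquad
 \phi'''+\phi^{(5)}=-24\sin(2\theta-a).
\]
Uniformly in $a$, the domain therefore splits into a bounded number of
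intervals, on each of which $|\phi^{(j)}|\ge1$ for some $2\le j\le5$. The
amplitude is monotone on each side of zero and at most $C(s\theta_0)^{-1/2}$.
Van der Corput's lemma gives $Cs^{-1/5}(s\theta_0)^{-1/2}=Cs^{-3/5}$.
\end{proof}

\begin{proposition}
If $\omega$ is nondegenerate, then
$\norm{p_s}_{\ell^q}\le C(1+|s|)^{-(1-2/q)}$ for $2\le q\le7/2$. Consequently
$\norm{\sigma_\vep}_r\le Cr$ for all $r\ge1$, uniformly in $\vep$.
\end{proposition}

\begin{proof}
For $r\ge7$, the first claim bounds the integrand in (\ref{eq:HY}) by
$C(1+|s|)^{-1-2/r}$, which gives the second claim. By interpolation with
$\norm{p_s}_{\ell^2}=1$ and conjugation, it suffices to take $q=7/2$ and
$s\ge1$.

By a partition of unity, we need to estimate
$F(x):=\int\rmd k\,\chi(k)\rme^{\ci x\cdot k-\ci s\omega(k)}$ on a lattice,
where $\chi$ is smooth and supported close to a point $k_0$. We have
$F=F*\psi$ for a fixed Schwartz function $\psi$, so the lattice norm is at most
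$C\norm{F}_{L^q(\R^d)}$. We may thus use the coordinates $k=(k^1,k^2,k')$ of
(\ref{eq:minor}). The $2\times2$ block of the Hessian is nonzero at $k_0$, since
otherwise both $M$ and $\nabla M$ would vanish there. After a rotation in the
$(k^1,k^2)$-plane, we may assume $\partial_1^2\omega(k_0)\ne0$.

Set $\xi:=x^1/s$. On a neighborhood of a small closed box $V$ in the variables
$(\xi,k^2,k')$, the equation $\partial_1\omega=\xi$ has an analytic solution
$k^1=k_*(\xi,k^2,k')$. If the support of $\chi$ is small enough, stationary
phase gives
\[
 \int\rmd k^1\,\chi\,\rme^{\ci s(\xi k^1-\omega)}
 =s^{-1/2}a\,\rme^{\ci s\Phi}+O\bigl(s^{-3/2}(1+|\xi|)^{-2}\bigr).
\]
Here $a(\xi,k^2,k')$ is smooth and supported in $V$, and
$\Phi=\xi k_*-\omega(k_*,k^2,k')$. By the Hausdorff-Young inequality in
$(k^2,k')$, the error contributes at most $Cs^{-3/2+1/q}$ to $\norm{F}_q$, which
is acceptable.

Differentiation gives $\partial_2^2\Phi=-M/\partial_1^2\omega$. Up to a null
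set, $V$ is the union of the sets
$V_j:=V\cap\{2^{-j-1}<|\partial_2^2\Phi|\le2^{-j}\}$, $j\ge-j_0$. Since $M$ has
no critical zeros near $k_0$, we have $|V_j|\le C2^{-j}$. The slices of $V_j$ in
the $k^2$-direction consist of a number of intervals which is bounded uniformly
in $(j,\xi,k')$. This follows because the fibers of a relatively compact
semianalytic set under a projection have a bounded number of connected
components \cite[Theorem 3.14]{BM}; we treat $2^{-j}$ as one more parameter.
Define
\[
 B_j(\xi,x^2,k'):=\int\rmd k^2\,\cf_{V_j}\,a\,\rme^{\ci s\Phi+\ci x^2k^2}.
\]
Van der Corput's lemma gives $\norm{B_j}_\infty\le C(2^j/s)^{1/2}$, and
Plancherel's theorem gives $\norm{B_j}_2^2\le C2^{-j}$. The remaining Fourier
transform in $k'$ is bounded on $L^q$, by the Hausdorff-Young inequality and
the compact support in $k'$. Since $\rmd x^1=s\,\rmd\xi$, the contribution
$F_j$ of $V_j$ satisfies
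\[
 \norm{F_j}_q^q\le Cs^{1-q/2}\,2^{-j}(2^j/s)^{(q-2)/2}
 =Cs^{-(q-2)}2^{-j(4-q)/2}.
\]
As $q<4$, these norms can be summed over $j$.
\end{proof}

\begin{proposition}
The dispersion relations in item 3 of Theorem \ref{th:ex} are nondegenerate.
\end{proposition}

\begin{proof}
For the triangular lattice, let $c_j$ and $s_j$, $j=1,2,3$, be the cosines and
sines of $a$, $b$ and $-a-b$. In the coordinates $(a,b)$ we have
$M=c_1c_2+c_2c_3+c_3c_1$, and $\nabla M=0$ means
\[
 s_1(c_2+c_3)=s_2(c_3+c_1)=s_3(c_1+c_2).
\]
Suppose $M=0$. If one cosine vanishes, then two do, say $c_1=c_2=0$. Then
$|c_3|=1$, so the first expression is $\pm1$ and the last is $0$. If no cosine
vanishes, the equalities say that $s_j/(1-s_j^2)$ is independent of $j$. Then
the $s_j$ agree, hence so do the $|c_j|$, and $M$ is an odd multiple of
$c_1^2$. This contradicts $M=0$.

For the $t$-$t'$ model, $M=h(\cos a)h(\cos b)-\tau^2\sin^2a\sin^2b$ with
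$h(c)=c(1-\tau c)$. Where $\sin a\sin b\ne0$, write
$M=\sin^2a\sin^2b\,(g(\cos a)g(\cos b)-\tau^2)$ with $g(c)=h(c)/(1-c^2)$. Since
$g'(c)=(1-2\tau c+c^2)/(1-c^2)^2>0$, we have $\partial_aM\ne0$ at every zero. On
a line $\sin a=0$ we have $M=h(\pm1)h(\cos b)$, which has only simple zeros in
$b$. The lines $\sin b=0$ are treated in the same way.

For the generic statement, let $\omega''$ and $\omega'''$ be the forms of second
and third derivatives at a point. The condition holds there if $\omega''$ has
rank at least two. It also holds if $\omega''$ has rank one and
$\omega'''(\cdot,e_2,e_2)\ne0$ for some $e_2\in\ker\omega''$. Indeed, choosing
$e_1$ with $\omega''(e_1,e_1)\ne0$ gives
$\nabla M=\omega''(e_1,e_1)\,\omega'''(\cdot,e_2,e_2)$. The remaining $3$-jets
form a semialgebraic set of codimension at least
$d(d-1)/2+d\ge d+1$.

If $k\ne-k$, Hermite interpolation in each variable provides a trigonometric
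polynomial $P$ of degree at most four in each variable with any given $3$-jet
at $k$ and zero $3$-jet at $-k$. Then $P(\cdot)+P(-\,\cdot)$ is even and has the
given jet at $k$. Hence the pairs $(\omega,k)$ with $k\ne-k$ which violate the
condition have codimension at least $d+1$, and their projection to the space of
polynomials is a null set. At each of the $2^d$ points with $k=-k$, the Hessian
determinant is a polynomial in the coefficients of $\omega$. It is nonzero for
nearest neighbor hopping, and hence almost everywhere. Finally, nondegeneracy is
an open condition, by compactness of $\T^d$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Nord} L.~W. Nordheim, {\it On the kinetic method in the new statistics
and its application in the electron theory of conductivity}, Proc. R. Soc.
Lond. Ser. A {\bf 119} (1928) 689--698.

\bibitem{Pei} R.~Peierls, {\it Zur kinetischen Theorie der W\"armeleitung in
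Kristallen}, Ann. Phys. {\bf 3} (1929) 1055--1101.

\bibitem{Dol} J.~Dolbeault, {\it Kinetic models and quantum effects: A modified
Boltzmann equation for Fermi-Dirac particles}, Arch. Ration. Mech. Anal.
{\bf 127} (1994) 101--131.

\bibitem{Lions} P.-L. Lions, {\it Compactness in Boltzmann's equation via
Fourier integral operators and applications, III}, J. Math. Kyoto Univ.
{\bf 34} (1994) 539--584.

\bibitem{FLMS} M.~L.~R. F\"urst, J.~Lukkarinen, P.~Mei, and H.~Spohn,
{\it Derivation of a matrix-valued Boltzmann equation for the Hubbard model},
J. Phys. A {\bf 46} (2013) 485002.

\bibitem{FMS} M.~L.~R. F\"urst, C.~B. Mendl, and H.~Spohn, {\it Matrix-valued
Boltzmann equation for the Hubbard chain}, Phys. Rev. E {\bf 86} (2012) 031122.

\bibitem{LMS} J.~Lukkarinen, P.~Mei, and H.~Spohn, {\it Global well-posedness of
the spatially homogeneous Hubbard-Boltzmann equation}, Comm. Pure Appl. Math.
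{\bf 68} (2015) 758--807. Numbering refers to arXiv:1212.2575.

\bibitem{Luk} J.~Lukkarinen, {\it Kinetic theory and thermalization of weakly
interacting fermions}, arXiv:1712.06290 (2017).

\bibitem{LPV} J.~Lukkarinen, S.~Pirnes, and A.~Vuoksenmaa, {\it Finite lattice
kinetic equations for bosons, fermions, and discrete NLS}, arXiv:2601.10486
(2026).

\bibitem{FGH} E.~Faou, P.~Germain, and Z.~Hani, {\it The weakly nonlinear
large-box limit of the 2D cubic nonlinear Schr\"odinger equation}, J. Amer.
Math. Soc. {\bf 29} (2016) 915--982.

\bibitem{Yud} V.~I. Yudovich, {\it Uniqueness theorem for the basic
nonstationary problem in the dynamics of an ideal incompressible fluid}, Math.
Res. Lett. {\bf 2} (1995) 27--38.

\bibitem{Wen} B.~Wennberg, {\it An example of nonuniqueness for solutions to the
homogeneous Boltzmann equation}, J. Stat. Phys. {\bf 95} (1999) 469--477.

\bibitem{OAI} OpenAI, {\it Nonuniqueness for the periodic hard-sphere Boltzmann
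equation}, preprint (2026), \url{github.com/openai/math}.

\bibitem{Bre} H.~Brezis, {\it On a characterization of flow-invariant sets},
Comm. Pure Appl. Math. {\bf 23} (1970) 261--263.

\bibitem{Stein} E.~M. Stein, {\it Harmonic Analysis: Real-Variable Methods,
Orthogonality, and Oscillatory Integrals}. Princeton University Press,
Princeton, 1993.

\bibitem{BM} E.~Bierstone and P.~D. Milman, {\it Semianalytic and subanalytic
sets}, Publ. Math. IH\'ES {\bf 67} (1988) 5--42.

\end{thebibliography}
\end{document}
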